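\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BSol}{\mathcal{BS}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\bigast}{\mathop{\mbox{\Large$*$}}}

\title{Boone--Higman embeddings into simple groups acting on locally finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
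We prove that a group acting faithfully and cocompactly on a locally finite tree with finitely generated stabilisers embeds in a simple group acting edge-transitively on a larger locally finite tree. The simple group is finitely presented whenever the given group is, and we control its torsion, its finiteness properties and its dimension. In particular, Baumslag--Solitar groups, free(finite rank)-by-cyclic groups and Euclidean triangle Artin groups embed in simple amalgams of two free groups of rank seven. The proof of simplicity is elementary and uses no normal subgroup theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Boone and Higman \cite{BH74} characterised solvability of the word problem by embeddings in simple subgroups of finitely presented groups. They expected that the simple group could itself be chosen finitely presented.

\begin{conj*}[Boone--Higman]
The finitely generated subgroups of finitely presented simple groups are exactly the finitely generated groups with solvable word problem.
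\end{conj*}

Bux, Llosa Isenrich and Wu \cite{BLW} verified this for groups that act faithfully and cocompactly on a locally finite tree with finitely presented stabilisers. They deduced it for Baumslag--Solitar groups, free(finite rank)-by-cyclic groups, Leary--Minasyan groups and Euclidean triangle Artin groups. Further cases followed, notably $\mathrm{Aut}(\BF_n)$ \cite{BFHZ}. Two recent preprints \cite{OAI1,OAI2} prove the whole conjecture, and even provide simple overgroups of type $F_\infty$.

These embedding theorems do not say whether the simple group can retain the geometry of the given group. For instance, the simple groups used in \cite{BLW} have elements of every prime order. Hence they have infinite cohomological dimension and act trivially on every tree of bounded valence. Here we show that, for the groups treated in \cite{BLW}, the simple group can be chosen so that the action on the tree extends to it. For the four classes above this gives the following result.

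\begin{athm}\label{thm:A}
Each of the following groups embeds in a simple group $\BF_7*_{\BF_m}\BF_7$, where $\BF_m$ has finite index in both factors:
\begin{enumerate}
\item the Baumslag--Solitar groups $BS(p,q)$ with $pq\neq0$;
\item the free(finite rank)-by-cyclic groups;
\item the Euclidean triangle Artin groups.
\end{enumerate}
So they embed in simple groups with finite $2$-dimensional classifying spaces. Every Leary--Minasyan group with vertex group $\BZ^d$ embeds in a simple group with a finite $(d+1)$-dimensional classifying space. These dimensions are optimal.
\end{athm}

The general statement, which strengthens \cite[Theorem B]{BLW}, is as follows.

\begin{athm}\label{thm:B}
Let $G$ act faithfully and cocompactly on a locally finite tree $\cT$ with finitely generated stabilisers. Then $G$ embeds in a simple group $S$ that acts edge-transitively, with finitely generated stabilisers, on a locally finite tree containing a subdivision of $\cT$ as a $G$-invariant subtree. If $G$ is finitely presented, then so is $S$. If the stabilisers in $G$ are of type $F_n$, then so are $S$ and the stabilisers in $S$.
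\end{athm}

A non-trivial action of a simple group is faithful. Thus a group embeds in a finitely presented \emph{simple} group with a non-trivial cocompact action on a locally finite tree with finitely generated stabilisers if and only if it embeds in \emph{some} finitely presented group with a faithful action of this kind.

Following \cite{BLW}, let $\BSol_G$ consist of the fundamental groups of finite graphs of groups whose vertex groups are abstractly commensurable with $G$ and whose edge inclusions have finite index. Each member comes with a fixed splitting. Our main theorem strengthens \cite[Theorem C]{BLW}.

\begin{athm}\label{thm:C}
Let $G$ be finitely generated, and suppose that some $H\in\BSol_G$ acts faithfully on its Bass--Serre tree. Then every $K\in\BSol_G$ embeds in a simple group $S=A*_CB$, where $C$ is a proper finite index subgroup of $A$ and of $B$, and $A\cong B$ is a free product of $\BF_7$ and finitely many finite index subgroups of vertex groups of $K$. Moreover:
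\begin{enumerate}
\item the barycentric subdivision of the Bass--Serre tree of $K$ embeds $K$-equivariantly in the Bass--Serre tree of $S$;
\item every finite subgroup of $S$ is conjugate into $K$;
\item if $K$ is finitely presented, then so is $S$;
\item if $G$ is of type $F_n$, where $n\leq\infty$, then so is $S$;
\item if the vertex groups of $K$ have finite classifying spaces of dimension at most $d$, where $d\geq1$, then $S$ has one of dimension at most $d+1$.
\end{enumerate}
\end{athm}

For one-ended $G$ the existence of $H$ is also necessary (Proposition~\ref{prop:sharp}). We do not treat actions with infinitely generated stabilisers.

The first simple amalgams of free groups over finite index subgroups are due to Burger and Mozes \cite{BM2}; see \cite{Rat,Rad} for smaller examples. Their method embeds suitable lattices in products of two trees into virtually simple ones, and it is the closest precedent for our results. These lattices are CAT(0) groups, so they contain neither $BS(1,2)$ nor Gersten's free-by-cyclic group \cite{Ger}. Their simplicity rests on a normal subgroup theorem, as does that of the recent $3$-dimensional simple amalgam of Ji, Xie and Yang \cite{JXY}. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{BELRVW} constructed finitely generated simple groups of commensurations of a free group by elementary means. Like them, we exploit free factors of finite index subgroups.

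Our amalgam is glued along a composition of two automorphisms. The first makes finitely many prescribed pairs of subgroups of $A$ conjugate in $S$, and this embeds $K$. These subgroups have infinite index in $A$, so the main difficulty is to show that a non-trivial normal subgroup $N$ of $S$ meets them. The second automorphism solves this problem. It forces $N$ to meet a certain infinite free product $P\leq A$, and it makes the normaliser of $P$ permute the free factors of each type highly transitively. We can then move any element of $N\cap P$ into a fixed small subgroup, where an argument with syllable lengths shows that $N=S$. As in \cite{BLW}, the highly transitive group arises by enlarging a group of tree automorphisms, although we use it for a different purpose.

\section{An independence lemma}\label{sec:indep}

The lemma in this section is modelled on the local-to-global results of Burger and Mozes \cite[Section 3.3]{BM1}. A related independence property is used in \cite{JXY} for the same purpose as Corollary~\ref{cor:indep}(3).

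Let $G$ act on a locally finite tree $\cT$. The \emph{star} of a vertex is the set of edges containing it. For a set $Y$ of vertices, $G^{[Y]}$ denotes the subgroup that fixes the stars of all vertices in $Y$ pointwise.

\begin{defn}
The action is \emph{locally independent} if there are integers $n\geq6$ and $k\geq1$ with
\begin{equation}\label{eq:nk}
\big((n-1)!/2\big)^{n-1}>(kn)!
\end{equation}
and a $G$-invariant partition of each star into $k$ \emph{blocks} of $n$ edges, such that:
\begin{enumerate}
\item[(I1)] every even permutation of a block at $v$ is induced by an element of $G_v$ that fixes all other edges at $v$;
\item[(I2)] for all adjacent vertices $v',v$, some element of $G$ fixes pointwise the stars of $v'$ and of all neighbours of $v'$ other than $v$, preserves each block at $v$, and acts non-trivially on each of these blocks.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:indep}
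Suppose that the action is locally independent. Let $Y$ be a finite subtree, let $v\notin Y$ be joined to $Y$ by an edge $e$, and let $\fb$ be a block at $v$. Then every even permutation of $\fb\setminus\{e\}$ is induced by an element of $G^{[Y]}$ that preserves $\fb$.
\end{lem}

\begin{proof}
We induct on the maximal distance $\ell$ from $v$ to a vertex of $Y$.

Let $\ell\leq2$ and $e=\{v',v\}$. Consider the elements that fix the stars listed in (I2) and preserve $\fb$. They lie in $G^{[Y]}$ and induce a non-trivial group on $\fb\setminus\{e\}$. By (I1) this group is normalised by $\Alt(\fb\setminus\{e\})$. It therefore contains $\Alt(\fb\setminus\{e\})$, since $n-1\geq5$.

Let $\ell\geq3$, and suppose first that $Y\cup\{v\}$ is a path $v_0,\dots,v_\ell=v$. Put $Q=G^{[\{v_1,\dots,v_{\ell-1}\}]}$, so that $G^{[Y]}$ is the kernel of the action of $Q$ on the star of $v_0$. By induction, the stabiliser of $\fb$ in $Q$ induces at least $\Alt(\fb\setminus\{e\})$. The stabiliser of $\fb$ in $G^{[Y]}$ is normal in it. So if the assertion fails, this second stabiliser acts trivially on $\fb$.

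The group $G^{[\{v_0,\dots,v_{\ell-2}\}]}$ normalises $G^{[Y]}$. By induction, its orbit of $v$ contains $n-1$ distinct neighbours $w_1,\dots,w_{n-1}$ of $v_{\ell-1}$. Hence there are blocks $\fb_i$ at $w_i$ such that the stabiliser of $\fb_i$ in $G^{[Y]}$ acts trivially on $\fb_i$. Let $Q_0\leq Q$ be the subgroup preserving every $\fb_i$. Its action on $\bigcup_i\fb_i$ factors through its action on the star of $v_0$, so it induces at most $(kn)!$ permutations. On the other hand, the subtree $\{v_1,\dots,v_{\ell-1}\}\cup\{w_j\mid j\neq i\}$ lies within distance $\ell-1$ of $w_i$. By induction, $Q_0$ induces at least $(n-1)!/2$ permutations of $\fb_i$ while fixing the other $\fb_j$ pointwise. This contradicts \eqref{eq:nk}.

For general $Y$ we induct on $|Y|$. If $Y\cup\{v\}$ is not a path, it has two distinct leaves $w,w'\neq v$. The assertion holds for $Y\setminus\{w\}$ and $Y\setminus\{w'\}$, and
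\[
\big[G^{[Y\setminus\{w\}]},G^{[Y\setminus\{w'\}]}\big]\leq G^{[Y]}.
\]
Since $\Alt(\fb\setminus\{e\})$ is perfect, it holds for $Y$.
\end{proof}

A \emph{half-tree} is a component of the complement of an open edge.

\begin{cor}\label{cor:indep}
Suppose that the action is locally independent.
\begin{enumerate}
\item If a vertex $z$ has distance at least $2$ from a finite subtree $Y$, then some element of $G$ fixes $Y$ pointwise and moves $z$ by distance $2$.
\item If $v',v,z$ is a path with $z\neq v'$, then the closure of the image of $G$ in $\mathrm{Aut}(\cT)$ contains an element that moves $z$, fixes $v$, and fixes pointwise the half-tree of the edge $\{v',v\}$ containing $v'$.
\item Every non-trivial normal subgroup $N$ of $G$ meets every vertex stabiliser $G_v$ non-trivially.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), extend $Y$ towards $z$ until its distance from $z$ is $2$, and apply Lemma~\ref{lem:indep}. For (2), apply the lemma to an exhaustion of the half-tree and use that vertex stabilisers in $\mathrm{Aut}(\cT)$ are compact.

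For (3), let $1\neq h\in N$. We may assume $hv\neq v$. All valences are at least $3$, so $h$ moves an end of $\cT$. Hence there is a half-tree $\cT'$ such that $h\cT'$ is disjoint from $\cT'\cup\{v,hv\}$. Choose $z\in\cT'$ at distance at least $2$ from the complement of $\cT'$. By (1), some $g\in G$ fixes $v$, $hv$ and $z$ and moves $hz$. Then $g^{-1}h^{-1}gh\in N$ fixes $v$ and moves $z$.
\end{proof}

\section{Systems and moves}\label{sec:moves}

The input for our construction is the following algebraic substitute for a faithful action on a tree.

\begin{defn}\label{def:system}
A \emph{system} consists of finitely generated groups $L_1,\dots,L_r$ and, for each $i$, of
\begin{itemize}
\item a finite index normal subgroup $L_i^\circ\trianglelefteq L_i$ that is isomorphic to one of $L_1,\dots,L_r$;
\item a non-empty finite set $\Phi_i$ of injective homomorphisms $\phi\colon L_i^\circ\to L_{j(\phi)}$ whose images have finite index.
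\end{itemize}
We require that $L_1=\langle\mu\rangle$ is infinite cyclic, and that
\begin{itemize}
\item[$(*)$] if subsets $\Sigma_i\subseteq L_i^\circ\setminus\{1\}$ satisfy $\phi(\Sigma_i)\subseteq\Sigma_{j(\phi)}$ for all $i$ and all $\phi\in\Phi_i$, then they are all empty.
\end{itemize}
\end{defn}

The simplest example is the \emph{cyclic system}. It has $r=1$, $L_1^\circ=\langle\mu^2\rangle$, and the single homomorphism $\mu^2\mapsto\mu$.

Fix a system and, with six new free generators, put
\[
R=L_1*\dots*L_r,\qquad W=R*\langle a\rangle,\qquad E=W*\langle b\rangle,\qquad A=E*\langle s,u,x,y\rangle.
\]

\begin{defn}
A finite index subgroup of $E$ is \emph{standard} if it is a free product of a finitely generated free group and finitely many groups, each isomorphic to some $L_i$. A \emph{move} is an isomorphism $\psi\colon U\to U'$, together with standard subgroups $\widehat U$ and $\widehat U'$ that have $U$ and $U'$, respectively, as free factors.
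\end{defn}

For $q\geq0$, the homomorphism $E\to\BZ/(q+1)$ that kills $W$ and sends $b$ to $1$ has kernel $\langle b^{q+1}\rangle*\bigast_{k=0}^q b^kWb^{-k}$. Write this kernel as $L_i*Y$, where $Y$ is the free product of the remaining factors. Let $L'\leq L_i$ be a finite index subgroup isomorphic to some $L_j$. Its preimage under the retraction $L_i*Y\to L_i$ is the standard subgroup
\[
E(L',q)=L'*\bigast_c cYc^{-1},
\]
where $c$ runs through a right transversal for $L'$ in $L_i$ that contains $1$. We use these subgroups to define finitely many \emph{basic moves}.

\smallskip
\noindent(M1) For each $i$, fix a transversal $c_1=1,c_2,\dots,c_q$ for $L_i^\circ$ in $L_i$. For each $\phi\in\Phi_i$ we take
\[
\psi_\phi\colon\ L_i^\circ*\bigast_{k=1}^q c_kbWb^{-1}c_k^{-1}\ \longrightarrow\ \phi(L_i^\circ)*\bigast_{k=1}^q b^kWb^{-k},
\]
which equals $\phi$ on $L_i^\circ$ and sends $c_kbgb^{-1}c_k^{-1}$ to $b^kgb^{-k}$ for $g\in W$. Its domain is the kernel of $L_i*bWb^{-1}\to L_i/L_i^\circ$ and is a free factor of $E(L_i^\circ,1)$. Its range is a free factor of $E(\phi(L_i^\circ),q)$.

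\smallskip
\noindent(M2) Put $w=\mu a\mu^{-1}a^{-1}$. For each $g$ in a fixed finite generating set of $R$ containing $1$, we take the isomorphism $\langle w\rangle\to\langle ag\rangle$ with $w\mapsto ag$. Here $\langle ag\rangle$ is a free factor of $E$, while $\langle w\rangle$ is a free factor of $\langle a,\mu a\mu^{-1}\rangle$ and hence of $E(\langle\mu^2\rangle,0)$.

\section{Construction of the amalgam}\label{sec:construction}

Fix a system and a finite family of moves that includes the basic ones. Repetitions are allowed.

\subsection{The first automorphism}
Let $\Omega$ be the disjoint union of the following transitive right $E$-sets: two fixed points $o$ and $o'$ and, for each move, two copies of $\widehat U\backslash E$ and one copy of $\widehat U'\backslash E$. By (M2), some $E$-orbit has two points. Let $s$ fix one of these two points and permute all other points of $\Omega$ in a single cycle. Let $u,x,y$ act trivially. This is a transitive action of $A$, and we let $D$ be the stabiliser of $o$.

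By the Kurosh subgroup theorem, $D$ is the free product of the following groups:
\begin{itemize}
\item $E$ itself, and a conjugate of $E$ belonging to $o'$, in which we write $a',b'$ for the conjugates of $a,b$;
\item for each move, groups $g_0\widehat Ug_0^{-1}$, $g_1\widehat Ug_1^{-1}$ and $g_2\widehat U'g_2^{-1}$, where $og_0,og_1,og_2$ are the trivial cosets in its three orbits;
\item a cyclic group generated by a conjugate $s'$ of $s$;
\item for $z\in\{u,x,y\}$ and $\omega\in\Omega$, a cyclic group generated by an element $z_\omega=gzg^{-1}$ with $og=\omega$, where $z_o=z$;
\item a finitely generated free group.
\end{itemize}
Define an involution $\eta\in\mathrm{Aut}(D)$ as follows. For each move $\psi$ it exchanges the free factors $g_1Ug_1^{-1}$ and $g_2U'g_2^{-1}$ by
\[
g_1hg_1^{-1}\longleftrightarrow g_2\psi(h)g_2^{-1}\qquad(h\in U).
\]
It is the identity on chosen complements of these factors in $g_1\widehat Ug_1^{-1}$ and $g_2\widehat U'g_2^{-1}$, and on all other groups in the list.

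Decomposing the standard subgroups further, we obtain
\[
D=\Big(\bigast_{j\in J}L_j\Big)*F.
\]
Here $J\supseteq\{1,\dots,r\}$ is finite, and $L_1,\dots,L_r$ are the original factors of $R\leq E$. The group $F$ is free on a finite set $X$ of \emph{letters}. It includes $a,b,a',b',s'$ and all $u_\omega,x_\omega,y_\omega$, and these particular letters are fixed by $\eta$. For each $j\in J$ we fix a \emph{type} $i\leq r$ and an isomorphism $L_j\cong L_i$, taking $i=j$ and the identity if $j\leq r$. Let $J_i$ be the set of indices of type $i$.

The normal closure of the $L_j$ in $D$ is
\[
P=\bigast_{(f,j)\in V}fL_jf^{-1},\qquad\text{where } V=F\times J,
\]
and $D=P\rtimes F$. We call the groups $fL_jf^{-1}$ the \emph{factors} of $P$. A permutation $\alpha$ of $V$ is \emph{type preserving} if it preserves each $V_i=F\times J_i$. Through the fixed isomorphisms it then induces an automorphism $\alpha_*$ of $P$. Permutations of $F$ act on $V$ through the first coordinate. In particular $F$ acts on $V$ by left multiplication, and $f_*$ is conjugation by $f$.

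\subsection{The second automorphism}
Choose $n>4|X|+8$ so large that \eqref{eq:nk} holds with $k=3|\Omega|$. Let $\Delta=\{0,1,2\}\times\BZ/n$, and call $\{l\}\times\BZ/n$ \emph{layer} $l$. Let $D$ act on $\Delta$ from the right as follows:
\begin{itemize}
\item $a'$ and $b'$ act on the first coordinate by $(0\ 1)$ and $(1\ 2)$, respectively;
\item $u$ adds $1$ to the second coordinate in layer $0$ and fixes the other layers pointwise;
\item each $y_\omega$ exchanges $(l,0)$ and $(l,1)$ for every $l$, and fixes all other points;
\item $P$ and all other letters act trivially.
\end{itemize}
This action is transitive. Put $\delta=(0,6)$. Let $F_\Delta\leq F_\delta\leq F'$ be the subgroups of $F$ that act trivially on $\Delta$, fix $\delta$, and preserve layer $0$, respectively. Put
\[
C=P\rtimes F_\delta,\qquad D'=P\rtimes F'.
\]

The Schreier graph of $\Delta$ with respect to $X$ has an automorphism of order two that fixes every vertex and changes only the following edges.
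\begin{enumerate}
\item[(a)] It exchanges the $u$-edge and the $y$-edge from $(0,0)$ to $(0,1)$.
\item[(b)] It reverses the $y$-loop at $(0,4)$.
\item[(c)] For each $\omega\neq o$, it exchanges the $x_\omega$-loop and the $x$-loop at one vertex.
\item[(d)] For each letter $z\neq y$ that is not of the form $x_\omega$ with $\omega\neq o$, it exchanges the $z$-loop and the $y$-loop at one vertex.
\end{enumerate}
We choose the vertices in (c) and (d) with pairwise distinct second coordinates $8,12,16,\dots$, each in a layer where the required loops exist. For $\epsilon\in\Delta$, let $\rho_\epsilon\in\Sym(X^{\pm1})$ be the resulting permutation of the labels of the edges leaving $\epsilon$.

The automorphism lifts to an involution $\tau$ of the Cayley tree $\cT_F$ of $F$, given by
\[
\tau(1)=1,\qquad\tau(fz)=\tau(f)\rho_{\delta f}(z)\qquad(f\in F,\ z\in X^{\pm1}).
\]
We have $\delta\tau(f)=\delta f$ for all $f\in F$, and $\tau(gf)=\tau(g)\tau(f)$ for $g\in F_\delta$. In particular, $\tau$ restricts to an automorphism of $F_\delta$.

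Next, choose distinct letters $z_1,\dots,z_r$ among the $x_\omega$; there are enough of them by (M1). Let $\pi$ be a permutation of $J$ whose cycles are the sets $J_i$. Define a permutation $\beta$ of $V$ by
\[
\beta(f,j)=\begin{cases}(fz_j^3,\pi j)&\text{if }j\in\{1,\dots,r\},\\ (f,\pi j)&\text{otherwise.}\end{cases}
\]
Let $\chi(f)=1$ if $\delta f$ lies in layer $1$, and $\chi(f)=0$ otherwise. Put
\[
\kappa(f,j)=\beta^{-\chi(f)}(f,j).
\]
Since the $z_i$ act trivially on $\Delta$, the map $\kappa$ is a type preserving permutation of $V$. It commutes with $F'$. Hence $\kappa\tau\circ g=\tau(g)\circ\kappa\tau$ for $g\in F_\delta$, and
\[
\sigma(pg)=(\kappa\tau)_*(p)\,\tau(g)\qquad(p\in P,\ g\in F_\delta)
\]
defines an automorphism $\sigma$ of $C$. If a letter $z$ fixes $\delta f$, then
\begin{equation}\label{eq:loop}
\sigma^{\pm1}(fzf^{-1})=\tau(f)\,\rho_{\delta f}(z)\,\tau(f)^{-1}.
\end{equation}
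Moreover, $\sigma$ fixes every $L_j$ pointwise and fixes every letter that acts trivially on $\Delta$. So $E$ and the groups $g_0\widehat Ug_0^{-1}$, $g_1\widehat Ug_1^{-1}$, $g_2\widehat U'g_2^{-1}$ lie in $C$ and are fixed pointwise by $\sigma$.

\subsection{The amalgam}
Let $\iota\colon A\to B$ be an isomorphism onto a second copy of $A$, and define
\[
S=A*_CB=\big\langle A,B\mid c=\iota(\eta\sigma(c))\text{ for all }c\in C\big\rangle.
\]
The edge group has index $3n|\Omega|$ in both factors, and $\iota(g)=g$ for $g\in E$. Let $\cT_S$ be the Bass--Serre tree.

\begin{lem}\label{lem:realise}
For each move $\psi\colon U\to U'$, the element $t=g_0^{-1}\iota(g_0g_1^{-1})g_2$ satisfies $t^{-1}ht=\psi(h)$ for all $h\in U$. The geodesic from $A$ to $tA$ in $\cT_S$ consists of the two edges $g_0^{-1}C$ and $tg_2^{-1}C$.
\end{lem}

\begin{proof}
The defining relations give $g_0hg_0^{-1}=\iota(g_0hg_0^{-1})$ and $g_2\psi(h)g_2^{-1}=\iota(g_1hg_1^{-1})$. This proves the first claim. Both edges contain the vertex $g_0^{-1}B$. They are distinct because $C\leq\iota(D)$ and $g_0g_1^{-1}\notin D$.
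\end{proof}

\section{Analysis of the local actions}

We apply Section~\ref{sec:indep} to two different trees.

\begin{prop}\label{prop:TS}
The action of $S$ on $\cT_S$ is locally independent.
\end{prop}

\begin{proof}
The star of the vertex $A$ is the $A$-set $A/C$. Through $\iota$, the star of $B$ is $A/\eta(C)$. As blocks we take the fibres over $A/D'$ and $A/\eta(D')$, respectively, and their translates. Each star has $3|\Omega|$ blocks of size $n$.

A generator $z\in\{u,x,y\}$ acts trivially on $A/D$. On the fibre of $A/C\to A/D$ that corresponds to $\omega$, it acts as $z_\omega$ acts on $D/C$. This is the left action associated with $\Delta$, and the blocks correspond to the layers. The same description holds for $A/\eta(C)$, because $\eta$ fixes $z_\omega$. So in both stars
\begin{itemize}
\item $x$ acts trivially;
\item $y$ preserves every block and acts on it as a transposition;
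\item $u$ acts as an $n$-cycle on one block and trivially on all others.
\end{itemize}
On the block moved by $u$, the elements $u$ and $y$ generate the symmetric group. The $\langle u,y\rangle$-conjugates of $u$ are supported on this block and generate at least its alternating group. Since $A$ is transitive on blocks, (I1) follows.

The element $x$ acts on the star of the neighbour $g^{-1}B$ of $A$ as $\eta\sigma(gxg^{-1})$ acts on $A/\eta(C)$. The cosets $Cg$ correspond to the pairs $(\delta f,\omega)\in\Delta\times\Omega$, and we can choose representatives with $gxg^{-1}=fx_\omega f^{-1}$. By \eqref{eq:loop}, (c) and (d), the element $\eta\sigma(fx_\omega f^{-1})$ is conjugate in $A$ to $y$ for exactly one pair, and to $x$ for all others. So $x$ satisfies (I2) for $v'=A$ and one neighbour $v$.

The same holds for $\iota(x)$ and $v'=B$. Here the relevant conjugates of $\iota(x)$ are the elements $\iota\eta(fx_\omega f^{-1})=\sigma^{-1}(fx_\omega f^{-1})$, and \eqref{eq:loop} applies again. Since $S$ is edge-transitive, (I2) follows.
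\end{proof}

\begin{prop}\label{prop:TF}
The group $\Theta=\langle F,\tau F'\tau\rangle\leq\mathrm{Aut}(\cT_F)$ is vertex-transitive, its vertex stabilisers induce the full symmetric group on their stars, and its action is locally independent.
\end{prop}

\begin{proof}
The subgroup $F$ is already vertex-transitive. For $f\in F$ define $\tau_f(g)=\tau(f)^{-1}\tau(fg)$. This automorphism fixes $1$, and at the vertex $g$ it permutes the edge labels by $\rho_{\delta fg}$. Choose $f'$ with $\delta f'=(l,6)$, where $l$ is the layer of $\delta f$. Then $\tau(f')\tau(f)^{-1}\in F'$, so
\[
\tau_{f'}^{-1}\tau_f=f'^{-1}\circ\tau\circ\big(\tau(f')\tau(f)^{-1}\big)\circ\tau\circ f\in\Theta.
\]
The permutation $\rho_\epsilon$ is trivial at $(l,6)$ and at its neighbours, so $\tau_{f'}$ fixes the ball of radius $2$ about $1$. Thus every $\tau_f$ agrees on this ball with an element of $\Theta$.

In particular, the stabiliser of $1$ induces every $\rho_\epsilon$ on $X^{\pm1}$. Those coming from (b), (c) and (d) generate all permutations that commute with inversion. Together with the transposition $\rho_{(0,0)}=(u\ y)$ they generate $\Sym(X^{\pm1})$. We take each star as a single block. Then (I1) holds, and so does \eqref{eq:nk} with block size $2|X|\geq6$ and $k=1$.

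If $\delta f=(0,5)$, then $\tau_f$ fixes the stars of $1$ and of all its neighbours except $u^{-1}$, where it induces $(y\ y^{-1})$. As $\Theta$ is transitive on oriented edges, this gives (I2).
\end{proof}

\section{Highly transitive actions}

\begin{prop}\label{prop:perm}
For every $m\in P$ and every type preserving permutation $\alpha$ of $V$, the elements $m$ and $\alpha_*(m)$ are conjugate in $S$.
\end{prop}

\begin{proof}
For $f\in F$ and $p\in P$, the defining relations of $S$ give
\[
\iota\eta(f)\,p\,\iota\eta(f)^{-1}=\sigma^{-1}\big(f\sigma(p)f^{-1}\big)=(\tau\kappa^{-1}f\kappa\tau)_*(p).
\]
So every element of $\Xi=\langle F,\tau\kappa^{-1}F\kappa\tau\rangle\leq\Sym(V)$ acts on $P$ as conjugation by an element of $S$. Let $\overline\Xi$ be the closure of $\Xi$ in $\Sym(V)$ for pointwise convergence. The element $m$ involves only finitely many factors, and each $V_i$ is infinite. It therefore suffices to show that $\overline\Xi$ contains the finitary alternating group of $V_i$ for each $i$.

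Since $\kappa$ commutes with $F'$, we have $\Theta\leq\Xi$. Furthermore $\Xi$ contains
\[
\xi=a'^{-1}\tau\kappa^{-1}a'\kappa\tau=\gamma\zeta\tau,\qquad\text{where }\gamma=a'^{-1}\tau a'\text{ and }\zeta=a'^{-1}\kappa^{-1}a'\kappa.
\]
Both $\gamma$ and $\tau$ are automorphisms of $\cT_F$ that preserve the parity of word length. We compute
\[
\zeta(f,j)=\beta^{\chi(a'f)-\chi(f)}(f,j).
\]
Thus $\zeta$ agrees with $\beta$ on $F_\Delta\times J$ and is the identity on $b'F_\Delta\times J$.

\smallskip
\emph{Step 1: a $3$-cycle.} Put $z=z_i$. Let $\cT^-$ be the half-tree of reduced words beginning with $z^{-1}$, and let $\cT^+$ be its complement. We claim that
\begin{equation}\label{eq:point}
\zeta\big((\cT^-\setminus\{z^{-1}\})\times J\big)\cap\big((\cT^+\setminus\{1\})\times J\big)=\{\zeta(z^{-2},i)\}=\{(z,\pi i)\}.
\end{equation}
Indeed, the first coordinate of $\zeta(f,j)$ is $f$ or $fz_l^{\pm3}$ for some $l$. For $f\in\cT^-$ it stays in $\cT^-$ unless $f$ is a power of $z$. In that case $\zeta(f,j)=\beta(f,j)$, whose first coordinate differs from $f$ only if $j=i$. Finally, for $e\geq2$ the vertex $z^{-e}z^3$ lies in $\cT^+\setminus\{1\}$ exactly when $e=2$.

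By Proposition~\ref{prop:TF} and Corollary~\ref{cor:indep}(2), the closure of $\Theta$ contains an element $h_+$ that is supported in $\gamma(\cT^+\setminus\{1\})$ and moves $\gamma(z)$. It also contains an element $h_-$ that is supported in $\tau(\cT^-\setminus\{z^{-1}\})$ and moves $\tau(z^{-2})$. By \eqref{eq:point}, the supports of $h_+$ and $h'=\xi h_-\xi^{-1}$ in $V$ meet in exactly one point $v\in V_i$. Hence $h_+h'h_+^{-1}h'^{-1}\in\overline\Xi$ is a $3$-cycle on $\{v,h_+v,h'v\}\subseteq V_i$. Note that $v$ and $h_+v$ have the same second coordinate.

\smallskip
\emph{Step 2: connectivity.} Consider the equivalence relation on $V_i$ generated by the supports of the $3$-cycles in $\overline\Xi$. It is $\Xi$-invariant. A group generated by $3$-cycles whose supports connect a set is the finitary alternating group of that set. So it remains to show that there is only one class.

Split each $F\times\{j\}$ into two \emph{cells} according to the parity of word length. Suppose that two distinct points of $F\times\{j\}$ are equivalent. Some element of $\Theta$ fixes the first and moves the second by distance $2$. This follows from Proposition~\ref{prop:TF} if they are adjacent, and from Corollary~\ref{cor:indep}(1) otherwise. So two points at distance $2$ in $F\times\{j\}$ are equivalent. As $\Theta$ is transitive on such pairs, each cell of $F\times\{j\}$ lies in a single class.

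By Step 1, some class $\mathcal C$ therefore contains a cell. Let $Q$ be any cell in $\mathcal C$. The maps $\gamma$ and $\tau$ preserve all cells. Since $a\in F_\Delta$, the cell $Q$ meets both $b'F_\Delta\times J$ and $F_\Delta\times J$ in infinite sets. The first intersection shows that $\xi Q$ meets $Q$, so $\xi\mathcal C=\mathcal C$. The second shows that $\xi Q$ contains infinitely many points of the cell $\beta Q$, so $\beta Q\subseteq\mathcal C$. Now $\beta$ permutes the cells of $V_i$ transitively, because $\pi$ is a cycle on $J_i$ and $z_i^3$ has odd length. Hence $\mathcal C=V_i$.
\end{proof}

\section{Main theorem about the amalgam}

\begin{thm}\label{thm:simple}
For every system and every finite family of moves that includes the basic ones, the group $S$ is simple.
\end{thm}

\begin{proof}
Let $N\neq1$ be normal in $S$, and put $M=N\cap P$.

\smallskip
\emph{Step 1: $M\neq1$.} By Proposition~\ref{prop:TS} and Corollary~\ref{cor:indep}(3), we have $N\cap A\neq1$. The free product $A$ has no non-trivial finite normal subgroup, so there is an element $1\neq pf\in N\cap D$ with $p\in P$ and $f\in F$. Let $\nu$ generate a factor of type $1$ that is not involved in $p$. By the normal form in $P$, the element $pf$ does not commute with $\nu$. Their commutator lies in $M$.

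\smallskip
By Proposition~\ref{prop:perm}, $M$ is invariant under all type preserving permutations of the factors. By Lemma~\ref{lem:realise}, each move sends the elements of $N$ in its domain into $N$. Let $P_1\leq bWb^{-1}$ be the free product of the factors indexed by $(ba^l,j)$ with $l\in\BZ$ and $j\in\{1,\dots,r\}$. It has infinitely many factors of each type.

\smallskip
\emph{Step 2: if some $m\in M\cap(L_i*P_1)$ has non-trivial image in $L_i/L_i^\circ$, then $w\in N$.} Choose $\phi\in\Phi_i$ and write $m=pc_k$, with $k\neq1$ and $p$ in the domain of $\psi_\phi$. Choose $l$ such that $m$ involves no factor indexed by a pair $(ba^l,j)$, and put $\nu=ba^l\mu a^{-l}b^{-1}$. Applying $\psi_\phi$ to
\[
m\nu m^{-1}\nu^{-1}=p\,(c_k\nu c_k^{-1})\,p^{-1}\nu^{-1}
\]
shows that $m'\nu^{-1}\in M$, where
\[
m'=\psi_\phi(p)\,(b^{k-1}\nu b^{1-k})\,\psi_\phi(p)^{-1}\in P.
\]
The element $m'$ does not involve the factor $\langle\nu\rangle$. Exchange this factor with another factor $\langle\nu'\rangle$ of type $1$ that is not involved in $m'$. We get $m'\nu'^{-1}\in M$, and hence $\nu\nu'^{-1}\in M$. A further permutation gives $w=\mu(a\mu a^{-1})^{-1}\in M$.

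\smallskip
\emph{Step 3: $w\in N$.} Suppose not. Call $m\in M\setminus\{1\}$ \emph{extremal} if its syllable length in $P$ is minimal and, subject to this, it involves as many factors as possible. Since $M$ is normal in $P$, extremal elements are cyclically reduced and their cyclic rotations are extremal. Call a syllable of $m$ \emph{isolated} if either
\begin{enumerate}
\item[(i)] it is the only syllable of $m$ in its factor; or
\item[(ii)] it occurs in an initial subword of $m$ of length at least $3$ whose first and last syllables lie in a common factor, and it is the only syllable of this subword in its own factor.
\end{enumerate}
Some extremal element has an isolated syllable. This is clear if an extremal element repeats no factor. Otherwise, choose two syllables from a common factor that are as close together as possible, and rotate the word so that it begins with the first of them. Any syllable between the two is then isolated.

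Let $\Sigma_i\subseteq L_i\setminus\{1\}$ consist of the elements that correspond, under the fixed isomorphisms, to isolated syllables of type $i$ in extremal elements. We will show that $\Sigma_i\subseteq L_i^\circ$ and $\phi(\Sigma_i)\subseteq\Sigma_{j(\phi)}$ for $\phi\in\Phi_i$. As some $\Sigma_i$ is non-empty, this contradicts $(*)$.

Let $\lambda\in\Sigma_i$ and $\phi\in\Phi_i$. After permuting factors, $\lambda$ itself is an isolated syllable of an extremal element $m\in L_i*P_1$. Write
\[
m=\lambda_0m_1\lambda_1\cdots m_h\lambda_h
\]
with $m_k\in P_1\setminus\{1\}$ and $\lambda_k\in L_i$, where only $\lambda_0$ and $\lambda_h$ may be trivial. Let $d_k\in\{c_1,\dots,c_q\}$ represent the coset of $\lambda_0\cdots\lambda_{k-1}$. Then $d_0=1$, and $d_{h+1}=1$ by Step 2. With $\lambda_k'=d_k\lambda_kd_{k+1}^{-1}\in L_i^\circ$ we have
\[
m=\lambda_0'\,(d_1m_1d_1^{-1})\,\lambda_1'\cdots(d_hm_hd_h^{-1})\,\lambda_h',
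\]
and $\lambda_k'=1$ whenever $\lambda_k=1$.

So the non-trivial element $\psi_\phi(m)\in M$ arises from $m$ syllable by syllable. The syllable $\lambda_k$ becomes $\phi(\lambda_k')\in L_{j(\phi)}$. If $d_k=c_e$, then a syllable of $m_k$ in the factor indexed by $(ba^l,j)$ moves to the factor indexed by $(b^ea^l,j)$. By minimality of the length, the resulting word is reduced as written. Syllables from distinct factors land in distinct factors. By maximality of the number of factors, syllables from a common factor therefore land in a common factor, and $\psi_\phi(m)$ is extremal.

Let the isolated syllable be $\lambda=\lambda_k$. In case (i) we have $d_k=d_0=1$ and $d_{k+1}=d_{h+1}=1$. In case (ii) we have $\lambda_0=1$ and $k=1$, so $d_1=1$. Moreover, $m_1$ and $m_2$ involve a common factor, and the previous paragraph forces $d_2=d_1$. In both cases $\lambda=\lambda_k'\in L_i^\circ$, and $\phi(\lambda)$ is an isolated syllable of $\psi_\phi(m)$. This is the required contradiction.

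\smallskip
\emph{Step 4: $N=S$.} By Step 3 and the moves (M2), $N$ contains $a$ and $R=\iota(R)$. Let $z\in\{a,b,s',u,x,y\}$, and recall that $\eta(z)=z$. Some $z$-loop is unchanged by (a)--(d), so \eqref{eq:loop} shows that $z$ is conjugate to $\iota(z)$ in $S$. If $z\neq y$, then (d) and \eqref{eq:loop} show that $z$ is also conjugate to $\iota(y)$. Hence $a,b,s,u,x,y$ and their images under $\iota$ are all conjugate to $a$. Together with $R$ they generate $S$.
\end{proof}

\section{Application to graphs of groups}

Let $K$ be the fundamental group of a finite graph of groups with vertex groups $K_v$, based at a vertex $v_0$. Orient the edges. An edge $e$ from $v$ to $v'$ determines an isomorphism $\psi_e\colon U_e\to U_e'$ with $U_e\leq K_v$ and $U_e'\leq K_{v'}$. The \emph{path group} $\Pi$ is generated by the $K_v$ and the edges, subject to $e^{-1}he=\psi_e(h)$ for $h\in U_e$. The elements given by loops at $v_0$ form $K$, and $\Pi$ is isomorphic to the free product of $K$ and a finitely generated free group. The vertices of the Bass--Serre tree $\cT_K$ are the cosets $\gamma K_v$, where $\gamma\in\Pi$ is given by a path from $v_0$ to $v$. See \cite[Chapter I, \S5]{Ser}.

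\begin{prop}\label{prop:embed}
Suppose that every $K_v$ is identified with a subgroup of $E$. Suppose also that the $\psi_e$ occur as separate members of the family of moves, with
\[
K_v\cap\widehat U_e=U_e\qquad\text{and}\qquad K_{v'}\cap\widehat U_e'=U_e'.
\]
Then the inclusions of the $K_v$ extend to a homomorphism $\Pi\to S$ that is injective on $K$, and the barycentric subdivision of $\cT_K$ embeds $K$-equivariantly in $\cT_S$.
\end{prop}

\begin{proof}
Send $e$ to the element $t_e$ given by Lemma~\ref{lem:realise}. This defines a homomorphism $\Pi\to S$, which we write as $\gamma\mapsto\bar\gamma$. The assignment $\gamma K_v\mapsto\bar\gamma A$ is $K$-equivariant and sends adjacent vertices to vertices at distance $2$. So it extends to a simplicial map from the subdivision of $\cT_K$ to $\cT_S$, which is locally injective at the midpoints of edges.

The edges at $\gamma K_v$ are indexed by pairs $(\varepsilon,hU_\varepsilon)$, where $\varepsilon$ is a half-edge at $v$ with group $U_\varepsilon$ and $h\in K_v$. By Lemma~\ref{lem:realise}, the image of such an edge begins with $\bar\gamma hg_\varepsilon^{-1}C$. Here $g_\varepsilon$ is the element $g_0$ or $g_2$ of the corresponding move. If $hg_\varepsilon^{-1}C=h'g_{\varepsilon'}^{-1}C$, then $og_\varepsilon h^{-1}=og_{\varepsilon'}h'^{-1}$ in $\Omega$. Distinct half-edges belong to distinct $E$-orbits, so $\varepsilon=\varepsilon'$. It follows that $h^{-1}h'\in K_v\cap\widehat U_\varepsilon=U_\varepsilon$.

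Our map of trees is thus locally injective, and hence injective. An element of $K$ with trivial image in $S$ therefore fixes the base vertex. It lies in $K_{v_0}$, where the homomorphism is the inclusion, so it is trivial.
\end{proof}

\section{Generalised Baumslag--Solitar groups}

It remains to produce a system from a faithful action.

\begin{lem}\label{lem:faithful}
Let $G$ be finitely generated, let $H\in\BSol_G$ act faithfully on its Bass--Serre tree, and let $L$ be abstractly commensurable with $G$. Then there are a finite index normal subgroup $L^\circ\trianglelefteq L$ and a non-empty finite set $\Phi$ of injective homomorphisms $L^\circ\to L$ with images of finite index, such that no non-empty subset of $L^\circ\setminus\{1\}$ is mapped into itself by all $\phi\in\Phi$.
\end{lem}

\begin{proof}
Choose a finite subtree $Y$ whose $H$-translates cover the tree. By local finiteness, the pointwise stabiliser of $Y$ is commensurated by $H$ and abstractly commensurable with $L$. Identify one of its finite index subgroups $Q$ with a finite index subgroup of $L$. Let $Z$ be a finite symmetric generating set of $H$ containing $1$. Choose a finite index normal subgroup $L^\circ$ of $L$ inside $\bigcap_{h\in Z}h^{-1}Qh$, and let $\Phi$ consist of the maps $\lambda\mapsto h\lambda h^{-1}$ for $h\in Z$. A subset of $L^\circ$ that is mapped into itself by these maps is invariant under conjugation by $H$. Its elements fix $Y$, so they fix the whole tree and are trivial.
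\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Start with the cyclic system. Add every vertex group $K_v$, with the subgroup $K_v^\circ$ and the homomorphisms given by Lemma~\ref{lem:faithful}. Then add an \emph{auxiliary} copy $L_i$ of every $K_v^\circ$ and of every edge group. For an auxiliary group put $L_i^\circ=L_i$, and let $\Phi_i$ consist of one of its given inclusions in a vertex group. This is a system: in $(*)$, the sets $\Sigma_i$ are empty for $L_1$ and the $K_v$, and hence also for the auxiliary groups.

Add to the basic moves the isomorphisms $\psi_e$, with $\widehat U_e=E(U_e,0)$ and $\widehat U_e'=E(U_e',0)$. The resulting group $S$ has the asserted form and is simple by Theorem~\ref{thm:simple}. Proposition~\ref{prop:embed} gives the embedding of $K$ and (1).

A finite subgroup of $S$ is conjugate into $A$ or $B$, and hence into some $L_i=\iota(L_i)$. The moves (M1) conjugate each auxiliary group into some $K_v$, and each $K_v$ is conjugate into $K$ already in $\Pi$. This proves (2).

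The properties in (4) and (5) pass from the $K_v$ to finite index subgroups and finite free products, and so to $A$, $B$ and $C$. The double mapping cylinder of their classifying spaces is a classifying space for $S$. This proves (4) and (5).

For (3), suppose that $K$, and hence $\Pi$, is finitely presented. Generate $S$ by finite generating sets of the $L_i$, the elements $a,b,s,u,x,y$, and the images of all these under $\iota$. Let $S_0$ be defined on these generators by the following finitely many relations, all of which hold in $S$:
\begin{itemize}
\item defining relations of $\Pi$ in the generators of the $K_v$ and the edges, with each edge $e$ replaced by a word for $t_e$;
\item for each auxiliary group, relations stating that a fixed word conjugates its generators to words for their images in a vertex group;
\item $\iota(g)=g$ for the generators $g$ of $R$;
\item $c=\iota(\eta\sigma(c))$ for $c$ in a finite generating set of $C$.
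\end{itemize}
By the first family, all relations of the $K_v$ hold in $S_0$. By the second and third, so do all relations of the $L_i$ and the $\iota(L_i)$. Hence $A$ and $B$ map to $S_0$, and by the fourth family the two maps agree on $C$. They define an inverse of the natural map $S_0\to S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Subdivide $\cT$ so that $G$ acts without inversions. Then $G\in\BSol_{G_v}$ for any vertex stabiliser $G_v$. Apply Theorem~\ref{thm:C} to this class with $H=K=G$. The claims about the stabilisers in $S$ follow from the description of $A$.
\end{proof}

For one-ended groups, the hypothesis of Theorem~\ref{thm:C} cannot be weakened.

\begin{prop}\label{prop:sharp}
Let $G$ be finitely generated and one-ended. Let $S=A*_CB$ be simple, with $C$ a proper finite index subgroup of both factors. Suppose that $A$ is a free product of a free group and a non-empty finite family of groups abstractly commensurable with $G$. Then some $H\in\BSol_G$ acts faithfully on its Bass--Serre tree.
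\end{prop}

\begin{proof}
Call the $A$-conjugates of the one-ended factors \emph{peripheral}. Distinct peripheral subgroups intersect trivially. By the Kurosh theorem, every finitely generated one-ended subgroup of $A$ lies in one of them. Fix a peripheral subgroup $L$ and let $H$ be its commensurator in $S$, so that $H\cap A=L$.

Let $g\in S$. As $A$ is commensurated, $A\cap gLg^{-1}$ has finite index in $gLg^{-1}$, so it lies in a peripheral subgroup $L'$. Likewise $A\cap g^{-1}L'g$ lies in a peripheral subgroup. The latter has infinite intersection with $L$ and so equals $L$. Thus $gLg^{-1}$ and $L'$ are commensurable. There are finitely many $A$-conjugacy classes of peripheral subgroups, so $A\backslash S/H$ is finite. Hence $H$ acts cocompactly on the Bass--Serre tree of $S$, with $L$ as a vertex stabiliser. The action is faithful because $S$ is simple.
\end{proof}

\section{Applications to explicit examples}

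\subsection{Graphs of free groups}
For free vertex groups the cyclic system suffices, which gives a uniform bound on the rank.

\begin{thm}\label{thm:free}
Let $K$ be the fundamental group of a finite graph of finitely generated free groups whose edge inclusions have finite index. Then $K$ embeds in a simple group $\BF_7*_{\BF_m}\BF_7$, where $\BF_m$ has finite index in both factors.
\end{thm}

\begin{proof}
Use the cyclic system. Then $E\cong\BF_3$ and $A\cong\BF_7$, and every finite index subgroup of $E$ is standard. Embed each $K_v$ in $E$. By M.~Hall's theorem \cite{Hal}, each edge group $U\leq K_v$ is a free factor of a finite index subgroup $\widehat U\leq E$. Then $U$ is a free factor of finite index in the free group $K_v\cap\widehat U$, so the two are equal. Add the $\psi_e$ to the basic moves, and apply Theorem~\ref{thm:simple} and Proposition~\ref{prop:embed}.
\end{proof}

Baumslag--Solitar groups and free(finite rank)-by-cyclic groups are HNN extensions of this kind. The Euclidean triangle Artin groups have such splittings by Squier \cite{Squ}. The simple group has a finite $2$-dimensional classifying space, and dimension $1$ is impossible because non-trivial free groups are not simple.

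\subsection{Leary--Minasyan groups}
These groups \cite{LM} are HNN extensions of $\BZ^d$ along finite index subgroups, so they lie in $\BSol_{\BZ^d}$. As observed in \cite{BLW}, the ascending HNN extension of $\BZ^d$ along multiplication by $2$ acts faithfully on its Bass--Serre tree. By Theorem~\ref{thm:C}, every Leary--Minasyan group $K$ therefore embeds in a simple group with a finite classifying space of dimension at most $d+1$.

The usual graph of tori is a finite classifying space for $K$ with universal cover $\mathbb R^d\times\cT_K$. Hence $H^{d+1}(K;\BZ K)\cong H^1_c(\cT_K;\BZ)\neq0$, and no group containing $K$ has a classifying space of dimension less than $d+1$. This completes the proof of Theorem~\ref{thm:A}.

\end{document}
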